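\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\dual{{\vee}}
\def\rk{{\rm rk}\,}
\def\Pic{{\rm Pic}}
\def\Pf{{\rm Pf}}
\def\Sym{{\rm Sym}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cF{{\mathcal F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal models of $(2,4)$ complete intersections]{On the minimal models of $(2,4)$ complete intersections that contain a Reye congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computer-free proof of the theorem of Borisov and Nuer which lists the minimal models of a generic $(2,4)$ complete intersection in $\PP^5$ containing a Reye congruence. One of the models is a divisor in a fourfold fibered in conics over the Artin--Mumford double solid. This determines the action of its birational involution on divisors, with no need to know the singularities of the weighted projective model.
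\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By a Calabi-Yau threefold we mean a smooth complex projective threefold with trivial canonical bundle and $h^1(\cO)=h^2(\cO)=0$. Its birational class may contain many minimal models. Borisov and Nuer \cite{BN} found all of them for a family of threefolds containing an Enriques surface, relying at several points on \textit{Macaulay2}. The purpose of this paper is to prove their theorem by a simpler argument that can be checked by hand.

Let $V=\CC^4$ and let $G={\rm Gr}(2,V)$ be the Pl\"ucker quadric in $\PP^5$. Fix four generic bilinear forms $A_i+B_i$ on $V$, with $A_i$ symmetric and $B_i$ skew, and let $W$ be their span. We write $A(u)=\sum u_iA_i$ and $B(u)=\sum u_iB_i$. The threefold in question is
$$
X=\{U\in G:\ \hbox{some nonzero form in $W$ restricts to zero on }U\}.
$$

The theorem of \cite{BN} is as follows. The variety $X$ is a $(2,4)$ complete intersection with $58$ nodes, all on an Enriques surface $S\subset X$. It has small Calabi-Yau resolutions $X^0$ and $X^1$ with $(h^{11},h^{12})=(2,32)$. The first is fibered in K3 surfaces, with $2S$ as a fiber. The second admits a small contraction to the subvariety $\hat X\subset\PP(1,1,1,1,2,2)$ with equations
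\begin{equation}\label{ci}
\left\{
\begin{array}{lcl}
y^2&=&\det A(u),\\
z^2&=&(y-\Pf\, B(u))^2-\det(A(u)+B(u)).
\end{array}
\right.
\end{equation}
Finally, the only minimal models of $X$ are $X^0$, $X^1$ and their transforms under the involution $\sigma:z\mapsto -z$. We prove these assertions in Theorems \ref{res}, \ref{contr} and \ref{main}.

The difficulty lies in showing that $X^1\to\hat X$ is a small contraction and that $\sigma$ acts nontrivially on divisor classes. In \cite{BN} this is deduced from a machine calculation of the singular locus of $\hat X$ and of the action of $\sigma$ on it. We do not need the singular locus. Normality of $\hat X$ follows from duality, and smallness from a count of lines on quadric surfaces. As for $\sigma$, the quotient $Y=\hat X/\sigma$ is the base of a conic fibration whose total space has Picard number two. So the class group of $Y$ has rank one, and $\sigma$ cannot fix two independent classes.

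Section \ref{back} contains the standard facts that we use. In Section \ref{secres} we construct $X^0$ and $X^1$ from one map of vector bundles and its transpose. Section \ref{secwp} treats the contraction to $\hat X$, and Section \ref{bir} completes the proof. In Section \ref{com} we say which ingredients come from earlier work. The appendix recovers by hand the $42$ nodes of $\hat X$; nothing else depends on it.

\section{Background: degeneracy loci and Reye congruences}\label{back}
We denote by $\cU$ the tautological subbundle on $G$. The hyperplane classes of $G$ and of $\PP^3=\PP W$, as well as their pullbacks, are denoted by $H$ and $L$. Projective bundles parametrize lines, and a node is an ordinary double point.

\subsection{Generic maps of vector bundles}
\begin{lemma}\label{local}
Let $\cF$ be a bundle of rank $n$ on $G$, generated by a space of sections $M$. Let $\phi:\cO^4\to\cF$ be given by four generic elements of $M$. Near a point where $\rk\phi=r$, there are frames in which $\phi={\rm Id}_r\oplus\psi$, and the $(4-r)(n-r)$ entries of $\psi$ are part of a coordinate system centered at this point.
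\end{lemma}
\begin{proof}
The evaluation map from $G\times M^4$ to the total space of $\cF^4$ is a submersion. By generic smoothness, a generic $\phi$ is transverse to each rank stratum. Row and column operations bring $\phi$ to the form ${\rm Id}_r\oplus\psi$, and the entries of $\psi$ are the pullbacks of local equations of the rank $r$ stratum.
\end{proof}

\subsection{The Reye congruence}
The forms $A_i$ define a map $\phi_+:\cO^4\to\Sym^2\cU^\dual$. The locus $S\subset G$ where $\rk\phi_+\leq 2$ is the Reye congruence, see \cite{Co}, \cite{Ve}. Consider the schemes
\begin{align*}
\widehat G&=\{(U,u)\in G\times\PP^3:\ A(u)|_U=0\},\\
S'&=\{(U,l)\in\PP(\Sym^2\cU):\ A_i(l)=0\hbox{ for all }i\}.
\end{align*}

\begin{proposition}\label{reye}
The locus $S$ is an Enriques surface, $S'$ projects isomorphically onto $S$, and $\widehat G$ is the blowup of $G$ along $S$. If $E$ is the exceptional divisor, then $L=3H-E$, so that $\Pic(\widehat G)=\ZZ H\oplus\ZZ L$.
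\end{proposition}
\begin{proof}
By Lemma \ref{local}, the rank of $\phi_+$ is always at least two, and along $S$ we have $\psi=(a\ \ b)$ with $a,b$ part of a coordinate system. Locally, $S$ and $S'$ are both given by $a=b=0$, and $\widehat G$ is given by $as+bt=0$ with $(s:t)\in\PP^1$. Thus $S'\cong S$ is smooth and $\widehat G$ is the blowup. Its canonical class is $-4H+E$, and by adjunction in $G\times\PP^3$ it is also $-H-L$. Hence $L=3H-E$.

The equations $A_i(x,x')=0$ define a K3 surface $K\subset\PP V\times\PP V$, by Bertini, adjunction and Lefschetz. Four generic quadrics in $\PP V$ have no common point, so the exchange of factors $\tau$ acts freely on $K$. Every element of $\Sym^2U$ is a product of two vectors. Therefore $(x,x')\mapsto(\langle x,x'\rangle,xx')$ induces a bijection from the Enriques surface $K/\tau$ to the smooth surface $S'$, which must be an isomorphism.
\end{proof}

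\subsection{Small resolutions}\label{euler}
A small resolution of a nodal threefold is crepant and preserves $h^i(\cO)$. For a complete intersection with $n$ nodes, its Euler characteristic is $\chi_0+2n$, where $\chi_0$ is that of a smooth complete intersection of the same type. Indeed, $n$ three-spheres are replaced by two-spheres. For a Calabi-Yau complete intersection of degrees $d_j$ in the smooth locus of a projective space with weights $a_i$, the Euler and normal sequences give
$$
\chi_0=\frac13\Big(\sum a_i^3-\sum d_j^3\Big)\frac{\prod d_j}{\prod a_i}.
$$
This is $-176$ for type $(2,4)$ in $\PP^5$ and $-144$ for type $(4,4)$ in $\PP(1,1,1,1,2,2)$.

\section{The threefold $X$ and its two small resolutions}\label{secres}
Put $\cF=\cU^\dual\otimes\cU^\dual=\Sym^2\cU^\dual\oplus\cO(H)$, and let $\phi:\cO^4\to\cF$ be given by the forms $A_i+B_i$. Then $X$ is the zero locus of $\det\phi\in H^0(G,\cO(4H))$. The kernels of $\phi$ and of its transpose define projective schemes
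\begin{align*}
X^1&=\{(U,u)\in G\times\PP^3:\ (A(u)+B(u))|_U=0\},\\
X^0&=\{(U,l)\in\PP(\cU\otimes\cU):\ (A_i+B_i)(l)=0\hbox{ for all }i\}.
\end{align*}

\begin{theorem}\label{res}
(1) $X$ is an irreducible $(2,4)$ complete intersection that contains $S$. Its singularities are $58$ nodes. They are the points where $\rk\phi=2$, and they lie on $S$.

(2) $X^0$ and $X^1$ are Calabi-Yau small resolutions of $X$, related by the flop of the $58$ exceptional curves.

(3) The group $\Pic(X^0)=\Pic(X^1)$ is freely generated by $H$ and the class $E=3H-L$ of the strict transform of $S$. Both threefolds have $\chi=-60$ and $(h^{11},h^{12})=(2,32)$. On $X^1$ we have $L^3=4$ and $HL^2=12$.

(4) There is a morphism $X^0\to\PP^1$ whose general fiber is a K3 surface. The strict transform of $S$ is isomorphic to $S$, and twice this divisor is a fiber.
\end{theorem}

\begin{proof}
(1 and 2) We apply Lemma \ref{local}. The rank of $\phi$ is always at least two. Where it is three, $X$ is smooth and both $X^i\to X$ are isomorphisms. Where it is two, there are local coordinates $a,b,c,d$ on $G$ in which $X$ is the node $ad=bc$, while $X^1$ and $X^0$ are
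$$
\{as+bt=cs+dt=0\}\quad\hbox{and}\quad\{as+ct=bs+dt=0\},\qquad (s:t)\in\PP^1.
$$
These are the two small resolutions of the node. The complete intersection $X$ is connected and normal, hence irreducible, and $X^0$, $X^1$ are Calabi-Yau by Section \ref{euler}. The inequalities $\rk\phi_+\leq\rk\phi\leq\rk\phi_++1$ give ${\rm Sing}(X)\subset S\subset X$.

To count the nodes, put $e=c_2(\cU^\dual)$, so that $H^4=2$ and $H^2e=e^2=1$ on $G$. The total Chern class of $\cF$ is
$$
(1+H)^2(1+2H+4e)=1+4H+(5H^2+4e)+(2H^3+8He)+4H^2e.
$$
By the Thom--Porteous formula \cite[Theorem 14.4]{Fu}, the number of points of corank two is $c_2(\cF)^2-c_1(\cF)c_3(\cF)=106-48=58$.

(3) The condition $B(u)|_U=0$ cuts out $X^1$ in the smooth fourfold $\widehat G$ as a divisor of the ample class $H+L$. By the Lefschetz theorem, $\Pic(X^1)=\Pic(\widehat G)$, and Proposition \ref{reye} gives the generators. The flop identifies $\Pic(X^0)$ with $\Pic(X^1)$. For both threefolds we get $h^{11}=2$ and $\chi=-176+2\cdot58=-60$, hence $h^{12}=32$. The class of $X^1$ in $G\times\PP^3$ is $\sum c_i(\cF)L^{4-i}$, so $L^3=\int_Gc_4(\cF)=4$ and $HL^2=\int_GHc_3(\cF)=12$.

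(4) Write $l=l_++l_-$ with $l_+$ symmetric and $l_-$ skew. Then $l_-$ is a section of the line bundle $\mathcal N=\Lambda^2\cU\otimes\cO_{\PP(\cU\otimes\cU)}(1)$, and $\det l_+$ is a section of $\mathcal N^2$. The zero scheme of $l_-$ on $X^0$ is $S'\cong S$. On it $\det l_+$ never vanishes, since $l=x\otimes x$ would give a common point of the quadrics $A_i$. Hence
$$
(\det l_+:l_-^2):X^0\to\PP^1
$$
is a morphism with $2S'$ as a fiber. The sheaf $\cO_{2S'}$ is an extension of $\cO_S$ by $\cO_{S'}(-S')\cong\omega_S^{-1}\cong\omega_S$, so it has $h^0=1$ and $h^1=0$. By semicontinuity the same holds for a general fiber. That fiber is smooth with trivial canonical bundle, so it is a K3 surface.
\end{proof}

\begin{remark}\label{all}
In \cite[Theorem 3.1]{BN}, $X$ is introduced as a generic quartic section of $G$ containing $S$. This is the same family. Since $S$ has codimension two, the maximal minors $C_i$ of $\phi_+$, taken with alternating signs, give the Hilbert--Burch resolution
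$$
0\to\Sym^2\cU\to\cO^4\to\mathcal I_S(3H)\to0.
$$
By Bott's theorem, $(\Sym^2\cU)(H)$ has no cohomology. So each section of $\mathcal I_S(4H)$ is uniquely of the form $\sum B_iC_i$ with $B_i\in H^0(G,\cO(H))=\Lambda^2V^\dual$. This sum is the Laplace expansion of $\det\phi$.
\end{remark}

\section{The contraction of $X^1$ to a weighted complete intersection}\label{secwp}
Let $\hat X$ be the scheme defined by \eqref{ci}, where $\Pf\,B=B_{12}B_{34}-B_{13}B_{24}+B_{14}B_{23}$. It does not meet $\{u=0\}$, so it is a complete intersection in the smooth locus of $\PP(1,1,1,1,2,2)$, and $\omega_{\hat X}\cong\cO_{\hat X}$ by adjunction. Its coordinate ring is free over $\CC[u]$ with basis $1,y,z,yz$. Thus $\hat X\to\PP^3$ is finite and flat of degree four.

\begin{theorem}\label{contr}
The scheme $\hat X$ is a normal variety, and the projection $X^1\to\PP^3$ lifts to a birational morphism $f:X^1\to\hat X$. The exceptional locus of $f$ is a nonempty finite union of curves. In other words, $f$ is a small contraction, defined by the ray of $L=3H-E$.
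\end{theorem}

\begin{proof}
We abbreviate $A(u)$ and $B(u)$ to $A$ and $B$.

\emph{Step 1: the morphism.} For $(U,u)\in X^1$, extend a basis of $U$ to a basis of $V$ of determinant one. In this basis, with $q$ an indeterminate,
$$
A+qB=\begin{pmatrix}0&a+qb\\ (a-qb)^t&*\end{pmatrix}
$$
for some $2\times2$ matrices $a$ and $b$. Since $\Pf\,B=-\det b$, we can define $y$ and $z$ by
\begin{equation}\label{yz}
\det(a+qb)=y+zq-(\Pf\,B)q^2.
\end{equation}
Another such basis replaces $a+qb$ by $g_1^t(a+qb)g_2$ with $\det g_1\det g_2=1$. So $y$ and $z$ are independent of the basis. Being quadratic in $u$, they are sections of $2L$. The identity $\det(A+qB)=\det(a+qb)\det(a-qb)$ at $q=0$ and $q=1$ is precisely \eqref{ci}. We set $f=(u:y:z)$.

\emph{Step 2: birationality.} For general $u$, the form $A$ is nondegenerate and $A^{-1}B$ has four distinct eigenvalues $\pm\lambda,\pm\mu$. An eigenvector $v_\alpha$ with eigenvalue $\alpha$ satisfies
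$$
B(\,\cdot\,,v_\alpha)=\alpha A(\,\cdot\,,v_\alpha),\qquad B(v_\alpha,\,\cdot\,)=-\alpha A(v_\alpha,\,\cdot\,).
$$
Hence $A(v_\alpha,v_\beta)=B(v_\alpha,v_\beta)=0$ unless $\alpha+\beta=0$. The four planes $\langle v_\alpha,v_\beta\rangle$ with $\alpha=\pm\lambda$, $\beta=\pm\mu$ therefore give points of $X^1$ over $u$. At these points \eqref{yz} equals $y(1-\alpha q)(1-\beta q)$ with $y\neq0$. The four polynomials have different sets of roots, so the four points have different images in $\hat X$.

Thus the general fiber of $\hat X\to\PP^3$ is reduced and lies in $f(X^1)$. By flatness, $\hat X$ is reduced and equal to $f(X^1)$, hence integral. Both $\hat X$ and $X^1$ have degree $4=L^3$ over $\PP^3$, so $f$ is birational.

\emph{Step 3: normality.} A birational morphism of projective varieties has a trace map $f_*\omega_{X^1}\to\omega_{\hat X}$ of dualizing sheaves, which is generically an isomorphism \cite[Proposition 5.77]{KM}. Here it is a map $f_*\cO_{X^1}\to\cO_{\hat X}$ of $\cO_{\hat X}$-modules. It is injective, as its source is torsion free. So it sends $1$ to a nonzero constant, and is bijective. Hence $1$ generates $f_*\cO_{X^1}$, that is, $f_*\cO_{X^1}=\cO_{\hat X}$. It follows that $\hat X$ is normal and $f$ has connected fibers.

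\emph{Step 4: smallness.} The fiber of $X^1\to\PP^3$ over $u$ is the intersection of the hyperplane $\{B=0\}\subset\PP^5$ with the set $F_A\subset G$ of lines on the quadric $A$. For $A$ of rank $4$, $3$ or $2$, the set $F_A$ is respectively a pair of disjoint smooth conics, one smooth conic, or a pair of planes meeting at the single point $\ker A$. Symmetric forms of rank at most $3$, $2$ or $1$ have codimension $1$, $3$ or $6$. Containing a smooth conic imposes three linear conditions on $B$. Containing two disjoint conics imposes at least four, since they are not coplanar.

Therefore, away from a subset of codimension at least four in the space $\PP^{15}$ of all forms $A+B$, the intersection is infinite exactly on the following two loci, both of codimension three.
\begin{itemize}
\item[$\Sigma_1$:] $\rk A=4$ and $B$ vanishes on just one of the two conics.
\item[$\Sigma_2$:] $\rk A=2$ and $B|_{\ker A}\neq0$. The intersection is then a pair of disjoint lines.
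\end{itemize}
The generic subspace $\PP W\subset\PP^{15}$ avoids the subset of codimension at least four, and meets $\Sigma_1\cup\Sigma_2$ in a finite set. So $f$ contracts only finitely many curves. It contracts at least one, because the $\PP^3$ spanned by the $A_i$ must meet the codimension three locus of quadrics of rank at most two.
\end{proof}

\section{The involution and the minimal models of $X$}\label{bir}
Since $f$ is small, $\Pic(X^1)$ is the class group of $\hat X$, and $\sigma$ acts on it. The quotient of $\hat X$ by $\sigma$ is the Artin--Mumford double solid
$$
Y=\{y^2=\det A(u)\}\subset\PP(1,1,1,1,2).
$$
It is a normal variety because $\hat X$ is.

\begin{lemma}\label{class}
Every effective Weil divisor $D$ on $Y$ is the divisor of a section of $\cO_Y(k)$ for some $k$.
\end{lemma}
\begin{proof}
The definition of $y=\det a$ and the relation $y^2=\det A$ use only $A|_U=0$. So the surjection $X^1\to Y$ extends to $g:\widehat G\to Y$. Over a general point of $\PP^3$ there are two conics in $\widehat G$ and two points in $Y$. Hence the general fiber $\Gamma$ of $g$ is a single conic, and $g_*\cO_{\widehat G}=\cO_Y$ by Stein factorization and normality.

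Pull $D$ back over the smooth locus of $Y$, and let $D'$ be the closure of the result in $\widehat G$. By Proposition \ref{reye}, $D'\sim mH+kL$. As $D'$ misses $\Gamma$, we have $0=D'\cdot\Gamma=2m$. Since $H^0(\widehat G,kL)=H^0(Y,\cO_Y(k))$, it follows that $D'=g^*D''$ for some $D''\in|\cO_Y(k)|$. The divisors $D$ and $D''$ agree on the smooth locus of $Y$, so they are equal.
\end{proof}

\begin{proposition}\label{action}
We have $\sigma^*L=L$ and $H+\sigma^*H=6L$. Equivalently,
$$
\sigma^*H=17H-6E,\qquad \sigma^*E=48H-17E.
$$
\end{proposition}
\begin{proof}
The class $L$ is fixed because $\sigma$ acts over $\PP^3$. For a Weil divisor $D$ on $\hat X$, the sum $D+\sigma^*D$ is the pullback of the pushforward of $D$ to $Y$. Lemma \ref{class} thus gives $H+\sigma^*H=kL$ for some $k$. The number $DL^2$ is the degree of $D$ with respect to $\cO_{\hat X}(1)$, which $\sigma$ preserves. So $kL^3=2HL^2$, and $k=6$ by Theorem \ref{res}(3).
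\end{proof}

A \emph{minimal model} of $X$ is a projective $\mathbb Q$-factorial terminal threefold with nef canonical class, together with a birational map from $X$. Two models are identified if the induced map between them is an isomorphism. Let $X^2$ and $X^3$ be obtained from $X^1$ and $X^0$, respectively, by precomposing the birational map from $X$ with $\sigma$.

We use one general fact: a birational map between terminal projective varieties with nef canonical classes is an isomorphism in codimension one \cite[Corollary 3.54]{KM}. Hence all minimal models have the same divisor classes, with the same spaces of sections. In particular, their nef cones all lie in the plane $\Pic(X^1)\otimes\RR$.

\begin{theorem}\label{main}
The threefold $X$ has exactly four minimal models. They are Calabi-Yau with Hodge numbers $(2,32)$, and their nef cones are as follows.
$$
\begin{array}{c|ll}
\hbox{model}&\multicolumn{2}{c}{\hbox{generators of the nef cone}}\\ \hline
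X^0&E&H\\
X^1&H&3H-E\\
X^2&3H-E&17H-6E\\
X^3&17H-6E\qquad&48H-17E
\end{array}
$$
The movable cone and the effective cone are both generated by $E$ and $48H-17E$.
\end{theorem}

\begin{proof}
On $X^0$, the classes $2E$ and $H$ define the morphisms to $\PP^1$ and to $X$. On $X^1$, the classes $H$ and $L$ define the morphisms to $X$ and to $\PP^3$. Each of these four morphisms contracts a curve, so each class is nef and not ample. As the Picard number is two, this gives the first two rows. Proposition \ref{action} gives the other two. The four cones have disjoint interiors, so the models are distinct. Their union $\mathcal C$ is generated by the movable classes $2E$ and $2\sigma^*E$.

Suppose that $D=mE+n\,\sigma^*E$ is effective. On $X^0$, the classes $H$ and $E$ are nef, $HE^2=0$ and $H^2E=\deg S$. Thus $0\leq DHE=48n\deg S$, so $n\geq0$. The same argument for $\sigma^*D$ gives $m\geq0$. Hence $\mathcal C$ is both the effective and the movable cone.

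Now let $X'$ be any minimal model. Its ample cone is an open subcone of $\mathcal C$, so it contains an integral class $D$ that is also ample on some $X^i$. Then
$$
X'={\rm Proj}\bigoplus_{n\geq0}H^0(nD)=X^i,
$$
compatibly with the birational maps from $X$.
\end{proof}

\begin{remark}
The class $\sigma^*H=6L-H$ is negative on the curves contracted by $f$ and is relatively ample for $X^2\to\hat X$. So $X^2$ is the flop of $f$. As abstract varieties, $X^0\cong X^3$ and $X^1\cong X^2$. These two are not isomorphic, since every nonzero nef class on $X^1$ is big.
\end{remark}

\section{Comments}\label{com}
\subsection{Relation to the original proof.}
The results reproved here are due to Borisov and Nuer, and we keep several of their constructions. The use of the Lefschetz theorem on $\widehat G$ is from \cite[Remark 4.5]{BN}, and the map $g$ is mentioned in \cite[Remark 4.4]{BN}. The tensor $l_++l_-$ appears in \cite[Section 3.3]{BN}. Step 1 of Theorem \ref{contr} is a condensed form of their construction of $y$ and $z$.

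The rest of the argument differs. Steps 2--4 of Theorem \ref{contr} replace the calculation of $c_2(X^1)$, the use of Riemann--Roch and vanishing to compare Hilbert series, and the machine verification that $\hat X$ is nodal. Lemma \ref{class} replaces the machine count of the nodes fixed by $\sigma$ and the local study of $\sigma$ at them. Remark \ref{all} replaces the machine proof of \cite[Lemma 3.3]{BN}. We also need neither the theory of Fano models of Enriques surfaces nor the theorems on existence of flops and factorization into flops. The other families discussed in \cite[Section 6]{BN} are not part of the main theorem, and we do not treat them.

\subsection{Relation to other work.}
The variety $Y$ is the example of \cite{AM}. Its description by rulings of quadrics, and the fibration $\widehat G\to Y$, are well known; see Beauville \cite{Be} and Verra \cite{Ve}. Class groups of nodal double solids are studied in \cite{En}, and we claim no novelty for Lemma \ref{class} itself. Its proof is the usual argument for the base of a Mori fiber space, compare \cite[Proposition 3.36]{KM}. Oguiso \cite{Og} computes the action of covering involutions on Calabi-Yau threefolds of Picard number two that have degree two over $\PP^3$. Proposition \ref{action} applies this idea with $Y$ in place of $\PP^3$. Nodality of general determinantal threefolds is treated in \cite{Wa}, and determinantal flops are used to find movable cones in \cite{Fr} and \cite{LW}.

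\section{Appendix: The nodes of $\hat X$}
The following was found in \cite{BN} by computer.

\begin{proposition}
The singularities of $\hat X$ are $42$ nodes. The involution $\sigma$ fixes $22$ of them, which are images of conics. It exchanges in pairs the other $20$, which are images of lines.
\end{proposition}

\begin{proof}
By Theorem \ref{contr}, $\hat X$ is the Stein factorization of $X^1\to\PP^3$, and it is smooth away from the images of the curves found in Step 4.

The quadrics of rank at most two form the image of $\PP V^\dual\times\PP V^\dual$ under the multiplication map, which has degree two. This locus therefore has degree $\frac12\binom63=10$. The span of the $A_i$ meets it transversally, giving ten points $u\in\Sigma_2$. Near such a point, symmetric row and column operations show that $\det A$ is a unit times $\alpha\gamma-\beta^2$, where $\alpha,\beta,\gamma$ are local coordinates by transversality. So $Y$ has one point over $u$, and it is a node. The fiber of $X^1$ over $u$ is two disjoint lines, so $\hat X$ has two points over $u$. The flat double cover $\hat X\to Y$ is thus \'etale there. This gives $20$ nodes, exchanged in pairs.

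Near a form in $\Sigma_1$, choose a holomorphically varying basis of $V$ in which $A$ has a constant matrix. The relevant conic becomes a fixed $\PP^1$, on which $B$ restricts to a binary form $\alpha s^2+\beta st+\gamma t^2$. For each $A$ the map $B\mapsto(\alpha,\beta,\gamma)$ is linear and surjective, so $\Sigma_1$ is smooth with local equations $\alpha=\beta=\gamma=0$. By Bertini, $\PP W$ is transverse to $\Sigma_1$, and $\alpha,\beta,\gamma$ are local coordinates on it. Near the conic, $X^1$ is the hypersurface
$$
\alpha s^2+\beta st+\gamma t^2=0,\qquad (s:t)\in\PP^1.
$$
The function $\zeta=\beta+2\alpha s/t=-\beta-2\gamma t/s$ exhibits it as a small resolution of the node $\zeta^2=\beta^2-4\alpha\gamma$. So the conic maps to a node of $\hat X$. Locally $Y$ has coordinates $\alpha,\beta,\gamma$, so $\sigma$ is $\zeta\mapsto-\zeta$ and fixes this node.

Thus $\hat X$ is nodal. By Section \ref{euler}, the number $n$ of its nodes satisfies $-144+2n=\chi(X^1)=-60$. Hence $n=42$, and there are $42-20=22$ conics.
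\end{proof}

\end{document}
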